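# Lower Bounds for Approximately Counting Spanning Trees, Independent Sets, and Colorings, via Cycle and Clique Counts

Claude

*Autonomous unpublished manuscript*

## Abstract

A random spanning tree can be sampled in nearly-linear time, but the best published algorithm for approximating the number of spanning trees takes $\widetilde O(m+n^{3/2}\varepsilon^{-1})$ time. We give reductions that explain this gap. They turn a constant-factor approximation of a count into an estimate of the number of triangles or cliques in another graph, with error below the noise of random sampling. Under the hypothesis that such estimates cannot be computed faster than by enumeration, we obtain the following.

1. No algorithm approximates the number of spanning trees within a constant factor in time $O(m^{8/7-\delta}+n^{4/3-\delta})$. The exponent $8/7$ holds for unweighted graphs of maximum degree four.
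2. For combinatorial algorithms, $m+n^{3/2}\varepsilon^{-1}$ is optimal in both $n$ and $\varepsilon$. On graphs of maximum degree four they need time $(n^{4/3}\varepsilon^{-2/3})^{1-o(1)}$.
3. For independent sets and colorings, combinatorial algorithms need time $(n^2\varepsilon^{-2})^{1-o(1)}$ on instances where sampling takes nearly-linear time. This matches simulated annealing.

The reductions are unconditional. The hypotheses strengthen the usual triangle and clique hypotheses by allowing additive error, and we do not derive them from the usual ones. For independent sets in hypergraphs, we also give a reduction from an exact problem, counting the zeros of a cubic polynomial.

## 1 Introduction

Spectral sparsification has led to almost-linear time algorithms for most of the basic computations on a graph Laplacian. The determinant is an exception. By Kirchhoff's theorem it gives $\tau(G)$, the number of spanning trees of $G$.

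Durfee, Peebles, Peng, and Rao [DPPR17] approximated $\tau(G)$ within $1\pm\varepsilon$ in time $\widetilde O(n^2\varepsilon^{-2})$. Chu, Gao, Peng, Sachdeva, Sawlani, and Wang [CGP+18] broke the quadratic bound using short cycle decompositions, reaching $m^{1+o(1)}+n^{15/8+o(1)}\varepsilon^{-7/4}$. Liu, Peng, and Yang [LPY26] obtained $\widetilde O(m^{3/2}\varepsilon^{-1})$, and Li and Yang [LY26] obtained $\widetilde O(m+n^{3/2}\varepsilon^{-1})$. Over the same period, sampling a spanning tree came down to almost-linear [Sch18] and then nearly-linear time [ALO+21].

This leaves three questions.

1. Can $\tau(G)$ be approximated within a constant factor in almost-linear time?
2. Is the term $n^{3/2}$ optimal? This is asked in [LY26].
3. How much more does counting cost than sampling? Simulated annealing [ŠVV09] counts with $\widetilde O(n\varepsilon^{-2})$ samples, so it takes quadratic time even with an optimal sampler. Subquadratic algorithms are known in special regimes [AFF+24]. Is quadratic time ever necessary?

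### 1.1 Our Contributions

We give conditional answers to all three questions. The source of hardness is the following task: count the copies of a small subgraph, with additive error slightly below the square root of their typical number. At this accuracy, random sampling saves nothing over enumeration.

1. Assuming this task is hard for triangles in sparse graphs, there is no almost-linear time algorithm for $\tau(G)$ (Theorem 3.4). It suffices to assume hardness for some polynomial additive error, however small the exponent.
2. Assuming it is hard for cliques, the algorithm of [LY26] is optimal among combinatorial algorithms (Theorem 3.5).
3. Under the same assumption, simulated annealing is optimal among combinatorial algorithms for the hard-core model and for colorings (Corollary 3.8).

These results fall short of lower bounds from the standard exact hypotheses. From those we obtain only a polynomial dependence on $1/\varepsilon$ (Corollary 3.6).

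**Earlier work.** Musco, Netrapalli, Sidford, Ubaru, and Woodruff [MNS+18] reduced triangle detection to spectral sums, including determinants, through the cubic term of a Taylor series. Dwaraknath, Karmarkar, and Sidford [DKS23] sharpened this approach. Both need inverse-polynomial accuracy, whereas our main bounds hold for constant $\varepsilon$.

Several of our tools are borrowed. Splitting a graph into tuples of blocks is from [VW18], and the passage from cliques to cycles is from [LVW18]. The link between Taylor coefficients of log-partition functions and subgraph counts underlies the algorithms of [Bar16, PR17]; we use it in the opposite direction. Two-lifts [BL06] and inclusion–exclusion over edge types are standard.

**Organization.** Section 2 fixes notation, and Section 3 states the hypotheses and results. Section 4 recovers a Taylor coefficient from noisy values. Section 5 reduces cycle counting to spanning tree counting, and Section 6 derives the lower bounds. Section 7 treats independent sets and colorings.

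## 2 Preliminaries

An *$\varepsilon$-estimate* of $Z>0$ is a number within $\varepsilon$ of $\ln Z$. Thus $\varepsilon=1$ corresponds to a constant-factor approximation. We assume that $\varepsilon$ and $1/\varepsilon$ are polynomially bounded. Algorithms may be randomized and succeed with probability $2/3$, which we amplify by taking medians.

The notation $\widetilde O$ hides polylogarithmic factors, which may depend on a fixed integer $k$. Counting instances have $n$ vertices and $m$ edges. The graphs we reduce from have $s$ vertices.

As is customary, *combinatorial* informally means not using fast matrix multiplication or similar algebraic identities. Sampling, sketching, and Laplacian solvers are allowed. Our reductions only build graphs and solve a linear program of polylogarithmic size.

**Fact 2.1 (Kirchhoff).** If $G$ has Laplacian eigenvalues $0=\lambda_1\le\dots\le\lambda_n$, then $\tau(G)=\frac1n\prod_{i\ge2}\lambda_i$.

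Joining two connected graphs by a bridge multiplies their tree counts. In particular, we may pad a graph with a pendant path without changing $\tau$.

**Fact 2.2 (Markov).** A polynomial $p$ of degree at most $q$ satisfies $\max_{[0,1/2]}|p'|\le4q^2\max_{[0,1/2]}|p|$.

**Fact 2.3.** If $p(z)=\prod_{i=1}^B(1-\rho_iz)$ with all $|\rho_i|\le R$, then the coefficient of $z^j$ in $\ln p(z)$ is $-\frac1j\sum_i\rho_i^j$. Its absolute value is at most $BR^j$. For $p(z)=\det(I+z\Gamma)$, it equals $(-1)^{j-1}\operatorname{tr}(\Gamma^j)/j$.

**Lifts.** Let $\chi_v$ be the indicator vector of $v$. Given signs $\sigma_e\in\{\pm1\}$ on the edges of $G$, the *signed Laplacian* is
$$L^\sigma=\sum_{e=uv}(\chi_u-\sigma_e\chi_v)(\chi_u-\sigma_e\chi_v)^\top .$$
The *lift* $G^\sigma$ has vertices $(v,\pm1)$, and edges from $(u,a)$ to $(v,\sigma_ea)$ for each $e=uv$ and $a=\pm1$. Its Laplacian acts as $L_G$ on vectors that are even in $a$, and as $L^\sigma$ on vectors that are odd in $a$.

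**Layered graphs.** For $k\ge3$, a directed graph $F$ without parallel arcs is *$k$-layered* if its vertices are partitioned into layers indexed by $\mathbb Z_k$, and each arc goes from a layer to the next. Its *degree* is the largest in-degree or out-degree. We write $\operatorname{cyc}(F)$ for its number of directed $k$-cycles.

## 3 Overview

### 3.1 The Hypotheses

In a graph with $s$ vertices and maximum degree $\Delta$, triangles can be counted in time $O(s\Delta^2)$ by checking every path of length two. For $\Delta\le\sqrt s$, we know of no polynomially faster method.

**Hypothesis 3.1 (Triangle Estimation, $\mathrm{TE}(\alpha,\gamma)$).** Let $0<\alpha\le1/2$ and $0\le\gamma\le3/2$. For every $\delta>0$, no algorithm running in time $O(s\Delta^{2-\delta})$ counts the triangles in graphs of maximum degree at most $\Delta=s^\alpha$ to within additive error $\Delta^{\gamma-\delta}$.

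The case $\gamma=0$ is exact counting, and $\mathrm{TE}(1/2,0)$ follows from the triangle detection conjecture of [ABKZ22]. The hypothesis becomes stronger as $\gamma$ grows.

The value $3/2$ is where sampling stops helping. A random graph of degree about $\Delta$ has $\Theta(\Delta^3)$ triangles. Checking a fraction $p\le 1/2$ of its paths gives an estimate with standard deviation $\Theta(\Delta^{3/2}/\sqrt p)$. The same calculation motivates our second hypothesis.

**Hypothesis 3.2 (Clique Estimation).** For every $k\ge3$ and $\delta>0$, no combinatorial algorithm running in time $O(s^{k-\delta})$ counts the $k$-cliques of an $s$-vertex graph to within additive error $s^{k/2-\delta}$.

Several hypotheses of fine-grained complexity have recently been refuted by algebraic methods [AV26, ALP+26]. To our knowledge these algorithms refute neither statement above. Still, we keep the parameters explicit, so that any positive $\alpha$ and $\gamma$ yield a superlinear bound.

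### 3.2 Spanning Trees

Our main reduction rests on the fact that, in a suitable graph of degree $d$, each $k$-cycle contributes about $d^{-k}$ to $\ln\tau$.

**Theorem 3.3.** Fix $k\ge3$. Given $\varepsilon$ and a $k$-layered graph $F$ with $N$ vertices and degree at most $d$, we can construct $\widetilde O(1)$ connected simple unweighted graphs in time $\widetilde O(Nd)$ with the following property. From any $\varepsilon$-estimates of their spanning tree counts, we can compute $\operatorname{cyc}(F)$ to within $\widetilde O(\varepsilon d^k)$ in polylogarithmic time. The graphs can be chosen to have either

- (a) $\widetilde O(N)$ vertices and $\widetilde O(Nd)$ edges, or
- (b) maximum degree four and $\widetilde O(Nd)$ vertices.

The error is polynomial in $d$ but only polylogarithmic in $N$. So it pays to cut the input into many pieces of low degree and query their disjoint union.

For example, split the vertices of a dense graph into blocks of size $\sqrt s$, and make one piece for each triple of blocks. The union has about $n=s^2$ vertices and degree $\sqrt s$. A constant-factor approximation then counts triangles to within about $s^{3/2}$. Under Hypothesis 3.2, this should cost about $s^3=n^{3/2}$.

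**Theorem 3.4.** Assume $\mathrm{TE}(\alpha,\gamma)$ with $\gamma>0$, and let
$$\mu=\frac{1+2\alpha}{1+2\alpha-\alpha\gamma/3},\qquad \nu=\frac{1+2\alpha}{1+2\alpha-2\alpha\gamma/3}.$$
For every $\delta>0$, no algorithm computes $n^{o(1)}$-estimates of $\tau$ on simple unweighted graphs in time $O(m^{\mu-\delta}+n^{\nu-\delta})$. Nor does any do so on graphs of maximum degree four in time $O(n^{\mu-\delta})$.

For $\mathrm{TE}(1/2,3/2)$ the exponents are $\mu=8/7$ and $\nu=4/3$.

**Theorem 3.5.** Assume Hypothesis 3.2. Fix $\delta>0$ and $\eta\ge0$, and let $\varepsilon=n^{-\eta}$. No combinatorial algorithm computes $\varepsilon$-estimates of $\tau$

1. in time $m^{1+o(1)}+O\big((n^{3/2}\varepsilon^{-1})^{1-\delta}\big)$, if $\eta<3/2$;
2. on graphs of maximum degree four in time $O\big((n^{4/3}\varepsilon^{-2/3})^{1-\delta}\big)$, if $\eta<1$.

Part 1 uses only the case $k=3$ of the hypothesis. It matches [LY26] throughout the range in which their algorithm is subcubic.

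A single triangle changes $\ln\tau$ by about $d^{-3}$, while the reduction saves only a factor $d$ in size. This is why we need hypotheses that tolerate additive error. Without them we get the following.

**Corollary 3.6.** Fix $\delta,\eta>0$, and consider $\varepsilon$-estimates of $\tau$ on graphs of maximum degree four, for $n^{-\eta}\le\varepsilon\le1$. Under $\mathrm{TE}(\alpha,0)$, no algorithm runs in time $n^{1+o(1)}\varepsilon^{-1/3+\delta}$. If combinatorial $k$-clique detection needs time $s^{k-o(1)}$ for all $k\ge 3$, then no combinatorial algorithm runs in time $n^{1+o(1)}\varepsilon^{-1/2+\delta}$.

### 3.3 Independent Sets and Colorings

For a graph or hypergraph $G$, let $I_G(\lambda)=\sum_U\lambda^{|U|}$, where the sum is over vertex sets containing no edge. For a graph, let $P_G(t)$ be the number of proper $t$-colorings.

Call an instance *dilute* if every connected component has at most $1/(4\lambda)$ vertices, or respectively at most $t/16$ vertices. Dilute instances can be sampled in nearly-linear time. For independent sets, rejection sampling succeeds on each component with constant probability. For colorings, Glauber dynamics mixes in $O(n\log n)$ steps [Jer95].

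In a $k$-partite $u$-uniform hypergraph, a *clique* is a choice of one vertex from each part such that every $u$ of them form an edge.

**Theorem 3.7.** Fix $k>u\ge2$. Let $H$ be a $k$-partite $u$-uniform hypergraph with parts of size $s$, and let $1\le d\le s$ be an integer. We can count the cliques of $H$ to within $\widetilde O(\varepsilon d^k)$ from $\varepsilon$-estimates of $I_G(\lambda)$ on $\widetilde O(1)$ dilute $u$-uniform instances. Each has $O(s^k/d^{k-1})$ vertices and components of size $O(d)$, and is built in time $\widetilde O(s^k/d^{k-u})$. For $u=2$, the same holds with $P_G(t)$ in place of $I_G(\lambda)$.

**Corollary 3.8.** Fix $\delta>0$.

1. Assume Hypothesis 3.2, fix $\eta\ge0$, and let $\varepsilon=n^{-\eta}$. No combinatorial algorithm computes $\varepsilon$-estimates of $I_G(\lambda)$, or of $P_G(t)$, in time $O\big((n^2\varepsilon^{-2})^{1-\delta}\big)$. This holds on dilute graphs of maximum degree at most $n^\delta$.
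2. Suppose some algorithm computes $1$-estimates of $I_G(\lambda)$ on dilute $3$-uniform hypergraphs in time $O((n+m)^c)$, where $c\ge1$. Then the zeros of a cubic polynomial in $v$ variables over $\mathbb F_2$ can be counted exactly in randomized time $O(2^{(2c/3+\delta)v})$.

Part 1 matches the $\widetilde O(n(n+m)\varepsilon^{-2})$ cost of annealing. The problem in Part 2 can be solved faster than by enumeration [LPT+17], but we know of no algorithm approaching $2^{2v/3}$.

## 4 Recovering a Coefficient from Noisy Values

Each of our reductions places a subgraph count in one Taylor coefficient. Evaluating very close to zero would isolate that coefficient, but would also amplify the error by a power of the instance size. Fitting a polynomial of logarithmic degree avoids this loss.

**Lemma 4.1.** Fix $k\ge1$. Let $B\ge2$, let $R\ge1$ be an integer, and set $q=k+\lceil\log_2(B/\min\{\varepsilon,1\})\rceil$. There are explicit integers $t_1,\dots,t_{8q^2}\in[2R,\,64q^4R]$ with the following property.

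Suppose $f(z)=\sum_{j\ge0}a_jz^j$ has real coefficients with $|a_j|\le BR^j$. Given numbers $y_i$ with $|y_i-f(1/t_i)|\le\varepsilon$, we can compute $a_k$ to within $8\varepsilon(16q^4R)^k$.

> **Algorithm 1: RecoverCoefficient**
>
> 1. Set $D=4q^2R$ and $t_i=\lceil16q^2D/i\rceil$ for $1\le i\le8q^2$.
> 2. Obtain the values $y_i$.
> 3. By linear programming, find a polynomial $p$ of degree at most $q$ with $|p(D/t_i)-y_i|\le2\varepsilon$ for all $i$.
> 4. Return $D^k$ times the coefficient of $x^k$ in $p$.

*Proof.* Let $x_i=D/t_i$ and $\bar x_i=i/(16q^2)\le1/2$. Since $D/\bar x_i\le t_i<D/\bar x_i+1$,
$$0\le \bar x_i-x_i\le\frac{\bar x_i^2}{D}\le\frac1{16q^2}.$$
Hence every point of $[0,1/2]$ is within $1/(8q^2)$ of some $x_i$.

The series $f(x/D)$ has coefficients at most $B$ in absolute value. Let $g$ be its truncation at degree $q$. On $[0,1/2]$ the truncation error is at most $B2^{-q}\le\varepsilon$, so $g$ is feasible for the linear program.

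Consequently $e=p-g$ satisfies $|e(x_i)|\le4\varepsilon$ for all $i$. Let $E=\max_{[0,1/2]}|e|$. Fact 2.2 gives
$$E\le4\varepsilon+\frac{4q^2E}{8q^2},$$
so $E\le8\varepsilon$. Applying Fact 2.2 a further $k$ times bounds the coefficient of $x^k$ in $e$ by $8\varepsilon(4q^2)^k$. The corresponding coefficient of $g$ is $a_k/D^k$, and multiplying by $D^k$ gives the claim. ∎

## 5 Counting Cycles with Spanning Trees

In this section we prove Theorem 3.3. The $k$-th coefficient of a log-determinant counts all closed walks of length $k$. We isolate the cycles by comparing two matrices that differ in the sign of one block.

**Lemma 5.1.** Let $k\ge3$. Let $\Gamma=\Gamma_0+\Gamma_1+\Gamma_1^\top$ have blocks indexed by $\mathbb Z_k$, where $\Gamma_0$ is symmetric and block diagonal, and $\Gamma_1$ is supported on the blocks $(i,i+1)$. Obtain $\Gamma'$ from $\Gamma$ by negating blocks $(0,1)$ and $(1,0)$. Then the coefficient of $z^k$ in
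$$f(z)=\ln\det(I+z\Gamma)-\ln\det(I+z\Gamma')$$
is $(-1)^{k-1}\frac4k\operatorname{tr}(\Gamma_1^k)$.

*Proof.* Expand $\operatorname{tr}(\Gamma^k)$ over closed walks of length $k$ on $\mathbb Z_k$ with steps $0,\pm1$. The steps of such a walk sum to $0$, $k$, or $-k$.

If they sum to $0$, the walk crosses the edge $\{0,1\}$ equally often in each direction, so its term is the same for $\Gamma'$. The remaining walks cross that edge once, and their terms add up to $2\operatorname{tr}(\Gamma_1^k)$. Thus $\operatorname{tr}(\Gamma^k)-\operatorname{tr}(\Gamma'^k)=4\operatorname{tr}(\Gamma_1^k)$, and Fact 2.3 completes the proof. ∎

We use two signings of the arcs of $F$. The signing $\sigma$ is identically $+1$. The signing $\sigma'$ is $-1$ exactly on the arcs leaving layer $0$. We may assume $d\le N$.

### 5.1 Graphs with Few Vertices

*Proof of Theorem 3.3(a).* Let $X$ be any graph with $h$ vertices and Laplacian eigenvalues $0=\lambda_1\le\dots\le\lambda_h$. Let $X\vee K_t$ be obtained by adding a $t$-clique and joining it completely to $X$. Its Laplacian eigenvalues are $0$, the value $h+t$ with multiplicity $t$, and $\lambda_i+t$ for $i\ge2$. By Fact 2.1,
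$$\tau(X\vee K_t)=(h+t)^{t-1}\,t^{-1}\det(L_X+tI).$$

Apply this to the two lifts of $F$, viewed as an undirected graph. Both have $2N$ vertices, and their Laplacians agree on even vectors. Therefore
$$\ln\tau(F^\sigma\vee K_t)-\ln\tau(F^{\sigma'}\vee K_t)=f(1/t),$$
where $f$ is the function of Lemma 5.1 for $\Gamma=L^\sigma$ and $\Gamma'=L^{\sigma'}$.

Here $\Gamma_1$ is the negative of the directed adjacency matrix, so $\operatorname{tr}(\Gamma_1^k)=(-1)^kk\operatorname{cyc}(F)$. The coefficient of $z^k$ in $f$ is therefore $-4\operatorname{cyc}(F)$.

Both matrices have norm at most $4d$. So Lemma 4.1 applies with $B=2N$, $R=4d$, and error $2\varepsilon$, and it recovers $\operatorname{cyc}(F)$ to within $\widetilde O(\varepsilon d^k)$. Since $t_i=\widetilde O(d)$, each query has $\widetilde O(N)$ vertices and $\widetilde O(Nd)$ edges. ∎

### 5.2 Graphs of Maximum Degree Four

We replace each vertex by a bounded-degree gadget. The gadget must treat all pairs of an incoming and an outgoing arc exactly alike, while losing only a logarithmic factor in signal.

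Let $w=2^\ell$ satisfy $d<w\le2d$. The *butterfly* $W$ has vertices $(i,x)$ for $0\le i\le\ell$ and $x\in\{0,1\}^\ell$. For $1\le i\le \ell$, the vertex $(i-1,x)$ is adjacent to $(i,x)$ and $(i,x\oplus e_i)$. Vertices at level $0$ are *inputs*, those at level $\ell$ are *outputs*, and both kinds are *ports*. Let $\Pi$ be the diagonal projection onto the ports.

**Lemma 5.2.** The matrix $Q=(L_W+2\Pi)^{-1}$ satisfies $\|\Pi Q\Pi\|\le1/2$. Every entry of $Q$ between an input and an output equals
$$\beta=\frac1{2(\ell+2)w}.$$

*Proof.* Since $L_W+2\Pi\succeq2\Pi$, we have $Q^{1/2}\Pi Q^{1/2}\preceq I/2$. This gives the norm bound.

For any $a,b\in\{0,1\}^\ell$, the map
$$(i,x)\mapsto\big(i,\;x\oplus(b_1,\dots,b_i,a_{i+1},\dots,a_\ell)\big)$$
is an automorphism of $W$. It shifts the inputs by $a$ and the outputs by $b$. So all input–output entries of $Q$ have a common value $\beta$.

Let $y$ take the value $(\ell+1-i)/(2(\ell+2))$ on level $i$. Direct substitution shows that $(L_W+2\Pi)y$ is the indicator vector of the inputs. Reading off $y$ at an output gives $w\beta=1/(2(\ell+2))$. ∎

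> **Algorithm 2: DegreeFourGraph$(F,\sigma,t)$**
>
> 1. Take a copy $W_v$ of the butterfly for each vertex $v$ of $F$.
> 2. For each arc $e=(u,v)$, choose an unused output $o(e)$ of $W_u$ and an unused input $i(e)$ of $W_v$. Join them by a new path with $t$ edges. Call the resulting graph $X$.
> 3. Give one edge on the path of $e$ the sign $\sigma_e$, and give all other edges the sign $+1$. Form the lift of $X$.
> 4. Add an edge between the two copies of every port.
> 5. Join the components in a chain by bridges, attached at distinct copies of unused ports.

*Proof of Theorem 3.3(b).* Let $G_t$ and $G_t'$ be the outputs for $\sigma$ and $\sigma'$. Since $w>d$, every butterfly has unused ports, so Step 5 is possible. A port has two butterfly edges, one edge from Step 4, and at most one more edge. Hence the maximum degree is at most four.

After Step 4, the Laplacian acts as $L_X$ on even vectors and as $L_X^\sigma+2\Pi$ on odd vectors. Each component $C$ of $X$ has a connected preimage, which by Fact 2.1 has
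$$\tfrac12\,\tau(C)\det(L_C^\sigma+2\Pi)$$
spanning trees. Bridges multiply these counts, so
$$\frac{\tau(G_t)}{\tau(G_t')}=\frac{\det(L_X^{\sigma}+2\Pi)}{\det(L_X^{\sigma'}+2\Pi)}.$$

Now eliminate the interior vertices of each path. This contributes a factor $t$ to both determinants, and leaves a signed edge of weight $1/t$. Write $Q$ also for the block diagonal matrix with one block per butterfly, and let $b_e=\chi_{o(e)}-\sigma_e\chi_{i(e)}$. The matrix that remains is
$$Q^{-1}+\frac1t\sum_eb_eb_e^\top .$$
Its determinant is $\det(Q^{-1})\det(I+\Gamma/t)$, where $\Gamma_{ee'}=b_e^\top Qb_{e'}$. Defining $\Gamma'$ in the same way from $\sigma'$, we get
$$\ln\tau(G_t)-\ln\tau(G'_t)=\ln\det(I+\Gamma/t)-\ln\det(I+\Gamma'/t).$$

Group the arcs by the layer of their tail. An entry of $\Gamma$ can be nonzero in two ways.

- The arcs $e,e'$ share a tail or share a head. Then they lie in the same group and have the same sign, so the entry does not depend on the signing.
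- The head of $e$ is the tail of $e'$, or the reverse. In the first case the entry is $-\sigma_e\beta$ by Lemma 5.2, and the second case is its transpose.

So $\Gamma$ and $\Gamma'$ have the form required by Lemma 5.1, with $\operatorname{tr}(\Gamma_1^k)=(-\beta)^kk\operatorname{cyc}(F)$. The coefficient of $z^k$ is $-4\beta^k\operatorname{cyc}(F)$.

The vectors $b_e$ have squared norm two and are supported on disjoint pairs of ports. Lemma 5.2 therefore gives $\|\Gamma\|,\|\Gamma'\|\le1$. Lemma 4.1, with $B=2Nd$, $R=1$, and error $2\varepsilon$, recovers $\operatorname{cyc}(F)$ to within $\widetilde O(\varepsilon\beta^{-k})=\widetilde O(\varepsilon d^k)$. All $t_i$ are polylogarithmic, so each query has $\widetilde O(Nd)$ vertices. ∎

## 6 Lower Bounds for Counting Spanning Trees

### 6.1 Splitting into Pieces of Low Degree

**Lemma 6.1.** Let $H$ have $s$ vertices and maximum degree at most $\Delta\le s$, and let $1\le d\le\Delta$. In expected time $\widetilde O(s\Delta^2/d)$ we can build a $3$-layered graph $F$ with $O(s\Delta^2/d^2)$ vertices and degree $O(d+\log s)$, such that $\operatorname{cyc}(F)$ is six times the number of triangles in $H$.

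*Proof.* Assign the vertices independently at random to $c=\lceil\Delta/d\rceil$ blocks. By a Chernoff bound, with probability at least $1/2$ every vertex has $O(d+\log s)$ neighbors in every block. Repeat until this holds.

For each ordered triple of blocks, put fresh copies of the three blocks in layers $0,1,2$. Within this piece, add an arc between consecutive layers whenever the original vertices are adjacent. There are $3sc^2$ vertices and $O(s\Delta c)$ arcs. Each ordered triangle of $H$ gives one directed cycle, in exactly one piece, and there are no other directed $3$-cycles. ∎

**Lemma 6.2.** Fix $k=2r+1\ge3$. Let $H$ have $s$ vertices, and let $1\le d\le s$ be an integer. In time $\widetilde O(s^k/d^r)$ we can build a $k$-layered graph $F$ with $O(s^k/d^{r+1})$ vertices and degree at most $d$, such that $\operatorname{cyc}(F)$ is $k!$ times the number of $k$-cliques in $H$.

*Proof.* Split the vertices into $\lceil s/d\rceil$ blocks of size at most $d$. For each tuple of blocks $(V_j)_{j\in\mathbb Z_k}$, build a separate piece as in [LVW18]. Layer $j$ of the piece is $V_j\times\dots\times V_{j+r-1}$. It has the arc
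$$(v_j,\dots,v_{j+r-1})\to(v_{j+1},\dots,v_{j+r})$$
whenever $v_j,\dots,v_{j+r}$ are distinct and pairwise adjacent. Each piece has at most $kd^r$ vertices and degree at most $d$.

Directed $k$-cycles of the piece correspond to tuples $(v_j)_{j\in\mathbb Z_k}$ in which every $r+1$ cyclically consecutive entries form a clique. Any two positions of $\mathbb Z_k$ are at cyclic distance at most $r$. So these tuples are exactly the ordered $k$-cliques in $\prod_jV_j$. ∎

### 6.2 Choosing the Parameters

In each proof below, $\xi>0$ is a sufficiently small constant, chosen last.

*Proof of Theorem 3.4.* Apply Lemma 6.1 with $d=\lceil\Delta^{\gamma/3-\xi}\rceil$, followed by Theorem 3.3(a). With $n^{o(1)}$-estimates, we count triangles to within $\Delta^{\gamma-3\xi+o(1)}$. The queries have
$$m=\widetilde O\big(s^{1+2\alpha-\alpha\gamma/3+\alpha\xi}\big),\qquad n=\widetilde O\big(s^{1+2\alpha-2\alpha\gamma/3+2\alpha\xi}\big).$$
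By the definitions of $\mu$ and $\nu$, both $m^{\mu-\delta}$ and $n^{\nu-\delta}$ are polynomially smaller than $s^{1+2\alpha}=s\Delta^2$. So is the construction time $\widetilde O(s\Delta^2/d)$. This contradicts $\mathrm{TE}(\alpha,\gamma)$.

For maximum degree four, use Theorem 3.3(b). The number of vertices then obeys the bound displayed for $m$. ∎

*Proof of Theorem 3.5.* For Part 1, let $\theta\in[1/2,1)$ solve $\eta(3-2\theta)=3\theta-3/2$. Apply Lemma 6.2 with $k=3$ and $d=\lceil s^{\theta-\xi}\rceil$, followed by Theorem 3.3(a). Pad the queries to $n=\lceil s^{3-2\theta+3\xi}\rceil$ vertices.

Then $\varepsilon\le s^{3/2-3\theta}$, so we count triangles to within $\widetilde O(s^{3/2-3\xi})$. Since $(3-2\theta)(3/2+\eta)=3$, we have $n^{3/2}\varepsilon^{-1}=O(s^{3+9\xi})$. The number of edges and the construction time are $\widetilde O(s^{3-\theta+\xi})$. The total time is polynomially below $s^3$, contradicting Hypothesis 3.2.

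For Part 2, choose $k=2r+1$ large enough that $\eta<k/(2r+2)$ and $(1-\delta)(k+1)<k$. Let $\theta\in[1/2,1)$ solve $\eta(k-r\theta)=k(\theta-1/2)$. Apply Lemma 6.2 with $d=\lceil s^{\theta-\xi}\rceil$, followed by Theorem 3.3(b). Pad to $n=\lceil s^{k-r\theta+k\xi}\rceil$ vertices, attaching the padding path at a vertex of degree less than four.

Now $\varepsilon\le s^{k/2-k\theta}$, so we count cliques to within $\widetilde O(s^{k/2-k\xi})$. Moreover,
$$\tfrac43(k-r\theta)+\tfrac23k\left(\theta-\tfrac12\right)=k+\tfrac23\theta,$$
so $n^{4/3}\varepsilon^{-2/3}=O(s^{k+1})$. The queries take time $\widetilde O(s^{(1-\delta)(k+1)})$, and the construction takes time $\widetilde O(n)$. Both are polynomially below $s^k$, a contradiction. ∎

*Proof of Corollary 3.6.* Let $d=\lceil s^\xi\rceil$. For triangles, use Lemma 6.1 and Theorem 3.3(b) with $\varepsilon=d^{-3-\delta}$. The error is $o(1)$, so rounding gives the exact count. The time is
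$$(s\Delta^2/d)^{1+o(1)}\left(1+d^{(3+\delta)(1/3-\delta)}\right),$$
which is polynomially below $s\Delta^2$.

For cliques, use Lemma 6.2 with $\varepsilon=d^{-k-\delta}$, choosing $k=2r+1$ so that $(k+\delta)(1/2-\delta)<r$. The same calculation gives time polynomially below $s^k$. In both cases $n\ge s$, so $\varepsilon\ge n^{-\eta}$ for small $\xi$. ∎

## 7 Independent Sets and Colorings

A log-determinant sees only closed walks, so above we had to encode cliques as cycles. The partition functions in this section see cliques directly, which gives a larger exponent.

We use Sokal's theorem [Sok01]: if $G$ has maximum degree $\Delta$, then every complex root of $P_G$ has absolute value at most $8\Delta$.

*Proof of Theorem 3.7.* Split each part of $H$ into $\lceil s/d\rceil$ blocks of size at most $d$. Let $G$ be the disjoint union, over all choices of one block from each part, of the induced subhypergraphs. It has the stated size and the same number of cliques as $H$. Its components have at most $kd$ vertices.

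The *type* of an edge is the set of $u$ parts that it meets. There are $K=\binom ku$ types. For a set $S$ of types, let $G_S$ retain all vertices and only the edges with types in $S$.

*Independent sets.* Define
$$f(z)=\sum_S(-1)^{|S|}\ln I_{G_S}(z).$$
By inclusion–exclusion, the coefficient of $z^j$ in $I_{G_S}$ is
$$i_j(S)=\sum_{|U|=j}\ \sum_{A\subseteq E(G[U])}(-1)^{|A|}\,\mathbf 1[\text{all types in }A\text{ belong to }S].$$
The coefficient of $z^k$ in $\ln I_{G_S}$ is $i_k(S)$ plus a fixed linear combination of products $i_{j_1}(S)\cdots i_{j_p}(S)$, where $p\ge2$, all $j_l\ge1$, and $\sum_l j_l=k$.

Each term in the expansion of such a product involves at most $\sum_l\binom{j_l}u<K$ edges. It therefore misses some type, and cancels in the alternating sum over $S$.

A term of $i_k$ survives only if $A$ contains all $K$ types. In that case $U$ is a clique and $A$ is its full edge set. The term is nonzero only when $S$ contains every type, and it contributes $(-1)^K(-1)^K=1$. So the coefficient of $z^k$ in $f$ is the number of cliques.

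For a component $C$ of $G_S$ and $|z|\le1/(2kd)$,
$$|I_C(z)-1|\le(1+|z|)^{kd}-1\le e^{1/2}-1<1 .$$
Hence $I_{G_S}$ has no root in this disc. By Fact 2.3, Lemma 4.1 applies to $f$ with $B=2^Kn$, $R=2kd$, and error $2^K\varepsilon$. The queries use $\lambda=1/t_i\le1/(4kd)$, so they are dilute.

*Colorings.* Whitney's expansion gives
$$p_S(z):=z^nP_{G_S}(1/z)=\sum_{A\subseteq E(G_S)}(-1)^{|A|}z^{\operatorname{rank}A},$$
where $\operatorname{rank}A$ is the size of a spanning forest of $A$. An edge set of rank $j\ge1$ has at most $\binom{j+1}2$ edges, with equality only for a clique on $j+1$ vertices. Also, $\sum_l\binom{j_l+1}2<\binom k2$ whenever $k-1$ is written as a sum of at least two positive integers $j_l$.

The same cancellation now shows that the coefficient of $z^{k-1}$ in $\sum_S(-1)^{|S|}\ln p_S(z)$ is the number of cliques. By Sokal's theorem, Lemma 4.1 applies with $R=8kd$. The error is $\widetilde O(\varepsilon d^{k-1})$, and the queries use $t_i\ge16kd$ colors, so they are dilute. ∎

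*Proof of Corollary 3.8.* For Part 1, make the input graph $k$-partite by taking $k$ copies of its vertex set. This multiplies the number of $k$-cliques by $k!$.

For large $k$, let $\theta\in[1/2,1)$ solve
$$\eta\big(k-(k-1)\theta\big)=k(\theta-1/2).$$
Apply Theorem 3.7 with $d=\lceil s^{\theta-\xi}\rceil$. Pad with isolated vertices to $n=\lceil s^{k-(k-1)\theta+k\xi}\rceil$; their contribution cancels in the alternating sum.

The error is $\widetilde O(s^{k/2-k\xi})$, while $n^2\varepsilon^{-2}=s^{k+2\theta+O(\xi)}=O(s^{k+3})$. Choose $k$ with $(1-\delta)(k+3)<k$. Then the queries and the construction both take time polynomially below $s^k$, contradicting Hypothesis 3.2. Finally, the degree is $O(s)$ and $n\ge s^{k/(2+2\eta)}$, so the degree is at most $n^\delta$ for large $k$.

For Part 2, let $g$ be the cubic polynomial. Add dummy variables so that $k$ divides $v$, and split the variables into $k$ equal groups, each with $s=2^{v/k}$ assignments. Write $g=\sum_Tg_T$, where $T$ ranges over triples of groups and $g_T$ depends only on the groups in $T$.

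For a vector of bits $b=(b_T)$, let $H_b$ be the $k$-partite $3$-uniform hypergraph whose edges of type $T$ are the assignments with $g_T=b_T$. The number of zeros of $g$ is the total number of cliques in those $H_b$ with $\sum_Tb_T=0$ in $\mathbb F_2$. The number of such $b$ depends only on $k$.

Apply Theorem 3.7 to each of them with $d=\lceil s^{1/3-\xi}\rceil$. The queries have size $\widetilde O(2^{(2/3+1/k+\xi)v})$, and the total error is $o(2^{v/3})$. By Ax's theorem [Ax64], the number of zeros of a polynomial of degree at most three in $v$ variables over $\mathbb F_2$ is divisible by $2^{\lceil v/3\rceil-1}$. Rounding to the nearest multiple therefore gives the exact count. Taking $k$ large and $\xi$ small gives the stated time. ∎
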